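\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Hh}{\mathcal H}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\nd}{\mathit{nd}}
\newcommand{\sd}{\mathit{sd}}

\title{A Dichotomy for Semantic Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nondeterministic automaton is \emph{semantically deterministic} (SD) if its choices do not affect the set of suffixes it can still accept. Abu Radi, Kupferman, and Leshkowitz proved that SD B\"uchi and weak automata are only as expressive as deterministic ones. We determine the expressive power of SD automata for every $\omega$-regular acceptance condition and, allowing countably many states, for every Borel one. There are just two cases. If the condition is the union of a $G_\delta$ set and an $F_\sigma$ set, then every SD automaton has an equivalent deterministic automaton with the same condition. Otherwise, SD automata recognize all $\omega$-regular (respectively, analytic) languages. We then study the blow-up in the translations. Determinizing an $n$-state SD automaton costs exactly $2^n-1$ states for the B\"uchi and co-B\"uchi conditions, and exactly $3^n-2^n$ states for the parity condition of index $[0,2]$. The lower bounds hold over six letters, even when the target is a history-deterministic Muller automaton. For all larger indices with an even top priority, semantic determinism saves exactly one priority in the cost of determinization. We also show that making a parity automaton SD costs $(1+o(1))n2^{n-1}$ states, and that determinizing a history-deterministic co-B\"uchi automaton costs exactly $2^n-2$.
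\end{abstract}

\section{Introduction}

\emph{Nondeterminism} lets an automaton guess facts about the part of the input it has not yet read. On infinite words, the value of such guesses depends on the acceptance condition. Nondeterministic B\"uchi automata recognize all $\omega$-regular languages and deterministic ones do not~\cite{Lan69}, while co-B\"uchi automata can be determinized~\cite{MH84}. Deterministic parity automata gain power with every additional priority~\cite{Wag79}.

Since determinization is expensive~\cite{Saf88,Lod99}, several restricted forms of nondeterminism have been studied. An automaton is \emph{determinizable by pruning} (DBP) if it contains an equivalent deterministic automaton. It is \emph{history deterministic} (HD) if an accepting run on each word in its language can be built online~\cite{HP06,BKKS13,KS15}. It is \emph{semantically deterministic} (SD) if no finite sequence of choices prevents it from accepting a word in its language.

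Abu Radi, Kupferman, and Leshkowitz~\cite{AKL25} arranged these notions in a hierarchy between determinism and nondeterminism, and studied it for B\"uchi, co-B\"uchi, and weak automata. Their semantic-hierarchy theorem states that for B\"uchi and weak automata, the deterministic, DBP, HD, and SD levels have the same expressive power, and unrestricted nondeterminism has more. Later, Abu Radi and Kupferman~\cite{AK23} proved that SD B\"uchi and co-B\"uchi automata are exponentially more succinct than deterministic and HD ones, and that SD weak automata can be determinized without adding states.

HD automata are known to add no expressive power for richer conditions as well~\cite{BKKS13}. Henzinger, Prakash, and Thejaswini~\cite{HPT25} showed that the parity index hierarchy is strict also for \emph{stochastically resolvable} automata, which lie between the HD and SD levels. We consider the SD level itself, for an arbitrary acceptance condition $W$, and address the following aspects.

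\paragraph{Expressive power}
We call $W$ \emph{tame} if it is the union of a $G_\delta$ set and an $F_\sigma$ set. An $\omega$-regular condition is tame iff it is recognized by a deterministic parity automaton of index $[0,2]$. Our main result, Theorem~\ref{main}, is that SD automata with a tame condition are exactly as expressive as deterministic ones, whereas SD automata with any other condition are strictly more expressive, and match nondeterministic ones. Thus, the SD level never lies strictly between the two ends of the hierarchy. The first case includes the weak, generalized B\"uchi, generalized co-B\"uchi, and one-pair Streett conditions. The second includes the one-pair Rabin and two-pair Streett conditions. The theorem holds for finite automata with $\omega$-regular conditions, and for countable automata with Borel conditions.

The closest result we know of concerns \emph{explorable} automata, whose nondeterminism is resolved by building finitely many runs online. Hazard, Idir, and Kuperberg~\cite{HIK26} show that they recognize the finite unions of deterministic languages, and that their index hierarchy collapses at $[1,3]$. The SD index hierarchy collapses at the same place. For tame conditions, however, semantic determinism does not even add finite unions.

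\paragraph{Strictness}
Reductions between conditions also transfer the known separating examples~\cite{AKL25,HPT25}. This identifies the $\omega$-regular conditions for which all SD automata are HD, those for which they are all stochastically resolvable, and those for which they are all good for Markov decision processes (Theorem~\ref{syn}).

\paragraph{The blow-up between the levels}
The nontrivial tame parity conditions are B\"uchi, co-B\"uchi, and $[0,2]$. We show that determinizing SD automata costs exactly $2^n-1$, $2^n-1$, and $3^n-2^n$ states for them, and that aiming only at history determinism saves nothing. For a larger index with an even top priority, the cost equals that of determinizing arbitrary automata without this priority. For a larger index with an odd top priority we do not obtain an exact value, and show that semantic determinism saves a factor of at most $2^n$. We also give an asymptotically tight bound for the step from nondeterministic to SD automata. Finally, we find the exact cost, $2^n-2$, of determinizing HD co-B\"uchi automata, for which Kuperberg and Skrzypczak~\cite{KS15} proved an $\Omega(2^{n/2}/n)$ lower bound.

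\section{Preliminaries}

\subsection{Automata}
Alphabets are finite and nonempty. For $L\subseteq\Sigma^\omega$ and $u\in\Sigma^*$, let $u^{-1}L=\{v:uv\in L\}$ and $\overline L=\Sigma^\omega\setminus L$. We write $[n]=\{1,\ldots,n\}$.

An \emph{acceptance condition} is a language $W\subseteq C^\omega$ over an alphabet $C$ of \emph{colors}. A \emph{$W$-automaton} is $\A=\zug{\Sigma,Q,q_0,\Delta,W}$, where $Q$ is a countable set of states, $q_0\in Q$ is initial, and $\Delta\subseteq Q\times\Sigma\times C\times Q$ is a set of transitions. For every state $q$ and letter $\sigma$, the set of $\sigma$-transitions from $q$ is required to be finite and nonempty. The automaton is \emph{deterministic} if these sets are singletons, and \emph{finite} if $Q$ is finite. A \emph{run} on a finite or infinite word is a path of transitions from $q_0$ that reads the word. An infinite run is \emph{accepting} if its sequence of colors is in $W$, and $L(\A)$ is the set of words with an accepting run. We write $\A^q$ for $\A$ with initial state $q$. For $S\subseteq Q$, we write $L(\A^S)=\bigcup_{q\in S}L(\A^q)$, and $\delta(S,\sigma)$ for the set of targets of $\sigma$-transitions from $S$.

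The \emph{parity} condition $\Par[i,j]$ has the colors $i,\ldots,j$, called \emph{priorities}. It requires the largest priority that occurs infinitely often to be even. The B\"uchi condition is $\Par[1,2]$, and the co-B\"uchi condition is $\Par[0,1]$. The acronyms NBW, NCW, and NPW$[i,j]$ stand for \emph{finite} nondeterministic B\"uchi, co-B\"uchi, and $\Par[i,j]$ automata on words. We replace N by D for deterministic automata, and omit the index when it is unrestricted. A \emph{Muller automaton} is a finite automaton in which acceptance of a run depends only on the set of transitions it takes infinitely often. This covers all the usual conditions, whether placed on states or on transitions.

\subsection{Levels of Nondeterminism}
An automaton $\A$ is DBP if deleting some transitions yields an equivalent deterministic automaton. It is HD if there is a strategy that picks each transition as a function of the letters read so far, including the current one, and generates an accepting run on every word in $L(\A)$.

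The automaton is SD if whenever $uv\in L(\A)$, every run on the finite word $u$ extends to an accepting run on $uv$. For parity automata whose states are all reachable, this agrees with the definition in~\cite{AKL25}, which requires all $\sigma$-successors of a state to have the same language. The definition implies the following.
\begin{quote}
$(*)$ If $\A$ is an SD $W$-automaton, and a run on $u$ has colors $x$ and ends in $q$, then $\A^q$, with the condition $x^{-1}W$, is an SD automaton for $u^{-1}L(\A)$.
\end{quote}
We denote by $\mathrm D(W)$, $\mathrm{DBP}(W)$, $\mathrm{HD}(W)$, $\mathrm{SD}(W)$, and $\mathrm N(W)$ the classes of languages recognized by deterministic, DBP, HD, SD, and arbitrary $W$-automata.

\subsection{Topology and Reductions}
The open subsets of $C^\omega$ are the unions of sets $xC^\omega$, for $x\in C^*$. A $G_\delta$ set is a countable intersection of open sets, and an $F_\sigma$ set is a countable union of closed sets. A language is \emph{tame} if it is the union of a $G_\delta$ set and an $F_\sigma$ set. A language over $\Sigma$ is \emph{analytic} if it is a continuous image of a Borel set or, equivalently, the projection of a $G_\delta$ subset of $(\Sigma\times\{0,1\})^\omega$. Some analytic languages are not Borel~\cite{Kec95}.

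We write $L\le W$ if $L\in\mathrm D(W)$. A deterministic automaton witnessing this is a \emph{reduction}: it outputs one color for each letter it reads, and the output is in $W$ iff the input is in $L$. The preorder $\le$ is known as Lipschitz reducibility. We write $L<W$ if $L\le W$ and $W\not\le L$. Note that $x^{-1}W\le W$ for all $x\in C^*$, as a reduction can output $x$ and then copy its input with a delay. We use four classical facts.
\begin{itemize}
\item[(R1)] A language $L$ is $G_\delta$ iff $L\le\Par[1,2]$, is $F_\sigma$ iff $L\le\Par[0,1]$, and is tame iff $L\le\Par[0,2]$. (For an intersection of open sets, output $2$ whenever membership in the next one becomes certain. The second claim is dual. For the third, output the priority of the co-B\"uchi reduction unless the B\"uchi reduction outputs $2$.)
\item[(R2)] For Borel $L$ and $W$, we have $L\le W$ or $\overline W\le L$. This is Wadge's lemma, a consequence of Borel determinacy~\cite{Wad83,Mar75}.
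\item[(R3)] There is no infinite sequence of Borel languages with $W_{k+1}<W_k$ for all $k$. This is the Martin--Monk theorem; see~\cite{Van78}.
\item[(R4)] If $L$ and $W$ are $\omega$-regular and $L\le W$, then there is a finite reduction. Also, every HD Muller automaton has a finite-memory strategy. Both follow from the finite-memory determinacy of $\omega$-regular games~\cite{BL69}.
\end{itemize}

\begin{lem}\label{product}
If $V\le W$, then for every $V$-automaton there is a $W$-automaton with the same tree of runs, up to isomorphism, and the same accepting runs. In particular, $\mathrm D(V)\subseteq\mathrm D(W)$, $\mathrm{SD}(V)\subseteq\mathrm{SD}(W)$, and $\mathrm N(V)\subseteq\mathrm N(W)$. If $V$ and $W$ are $\omega$-regular, then finiteness is preserved.
\end{lem}
\begin{proof}
Take a reduction of $V$ to $W$ that records in its state the last letter it has read. Form the product that feeds the colors of the given automaton to this reduction. The last claim follows from (R4).
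\end{proof}

\section{The Semantic and Syntactic Hierarchies}

In this section we compare the levels for a general acceptance condition. We begin with their expressive power.

\begin{thm}{\bf [Semantic Hierarchy]}\label{main}
Let $W$ be a Borel acceptance condition.
\begin{enumerate}
\item If $W$ is tame, then $\mathrm D(W)=\mathrm{DBP}(W)=\mathrm{HD}(W)=\mathrm{SD}(W)$. If, in addition, $W$ is not $F_\sigma$, then $\mathrm{SD}(W)\subsetneq\mathrm N(W)$.
\item If $W$ is not tame, then $\mathrm D(W)=\mathrm{DBP}(W)=\mathrm{HD}(W)\subsetneq\mathrm{SD}(W)=\mathrm N(W)$, and the last two classes consist of all analytic languages.
\end{enumerate}
If $W$ is $\omega$-regular, then both claims hold also for finite automata, with ``$\omega$-regular'' in place of ``analytic''.
\end{thm}

The proof consists of three propositions. The first shows that an odd top priority can be used to correct wrong guesses. Transitions that restart a run are used in a similar way for particular languages in~\cite{AK23}.

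\begin{prop}\label{tosd}
Let $\A$ be a $\Par[i,j]$-automaton and let $p\ge j$ be odd. Then $\A$ has an equivalent SD $\Par[i,p]$-automaton. If $\A$ has $n$ states, then $n2^{n-1}$ states suffice.
\end{prop}
\begin{proof}
The states are the pairs $\zug{S,q}$ with $S\subseteq Q$ finite and $q\in S$, and the initial state is $\zug{\{q_0\},q_0}$. On a letter $\sigma$, the first component moves to $S'=\delta(S,\sigma)$. The second either follows a transition of $\A$, with its priority, or \emph{jumps} to any state in $S'$, with priority $p$.

The state $\zug{S,q}$ recognizes $L(\A^S)$. Indeed, one jump suffices to join any accepting run of $\A$ from $S$. Conversely, an accepting run jumps finitely often. From some point on, it thus follows an accepting path of $\A$, from a state that is reachable from $S$ along the prefix read so far. Since all $\sigma$-successors of a state have the same first component, the automaton is SD.
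\end{proof}

An even top priority cannot be used in this way. The next construction combines the restarting subset construction of~\cite{KS15,AKL25} with the breakpoint construction of~\cite{MH84}.

\begin{prop}\label{det}
Every SD $\Par[0,2]$-automaton $\A$ has an equivalent deterministic $\Par[0,2]$-automaton. If $\A$ has $n$ states, then $3^n-2^n$ states suffice.
\end{prop}
\begin{proof}
Let $\delta_0(O,\sigma)$ be the set of targets of $\sigma$-transitions of priority $0$ from $O$. The states of the deterministic automaton $\D$ are the pairs $\zug{S,O}$ of finite sets with $\emptyset\ne O\subseteq S\subseteq Q$. Initially, $S=O=\{q_0\}$. On a letter $\sigma$, with $S'=\delta(S,\sigma)$, it uses the first rule that applies.
\begin{enumerate}
\item \emph{Restart.} If some $\sigma$-transition from $S$ has priority $2$, choose one, with target $q$, and move to $\zug{\{q\},\{q\}}$ with priority $2$.
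\item If $\delta_0(O,\sigma)\ne\emptyset$, move to $\zug{S',\delta_0(O,\sigma)}$ with priority $0$.
\item \emph{Breakpoint.} Move to $\zug{S',S'}$ with priority $1$.
\end{enumerate}
Consider a word $w$. The set $S$ always consists of the states reachable along $w$ from the target of the last restart, or from $q_0$ if there was none. So if there are infinitely many restarts, a single run of $\A$ passes through all the chosen transitions, and both automata accept.

Otherwise, let $q$ be the target of the last restart and $v$ the remaining suffix, taking $q=q_0$ and $v=w$ if there is no restart. Since $\A$ is SD, we have $w\in L(\A)$ iff $v\in L(\A^q)$. No run from $q$ on $v$ sees priority $2$, so this holds iff one of these runs eventually sees only priority $0$. If there is such a run, then any sufficiently late breakpoint puts its current state in $O$, where it stays. Hence there are finitely many breakpoints. Conversely, if there are finitely many breakpoints, then K\"onig's lemma, applied to the sets $O$ after the last one, gives such a run. Thus, $\D$ accepts $w$ iff $\A$ does.
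\end{proof}

By Lemma~\ref{product} and Proposition~\ref{det}, an SD automaton with a tame condition has a tame language. We need more, namely a deterministic automaton with the very same condition.

\begin{prop}\label{tame}
If $W$ is tame, then $\mathrm{SD}(W)=\mathrm D(W)$.
\end{prop}
\begin{proof}
Assume otherwise. By (R3), there is a tame $W\subseteq C^\omega$ with $\mathrm{SD}(W)\ne\mathrm D(W)$ that is minimal with respect to $<$. By Lemma~\ref{product}, every condition that is mutually reducible with $W$ is also a minimal counterexample.

All languages in $\mathrm{SD}(W)$ are reducible to $\Par[0,2]$, so $\Par[0,2]\not\le W$. By (R2) and (R1), the complement of $W$ is then tame too. Write
\[
W=G\cup F\qquad\text{and}\qquad\overline W=G'\cup F',
\]
where $G,G'$ are $G_\delta$ and $F,F'$ are $F_\sigma$. As is common in the study of Wadge degrees, we consider the color sequences after which $W$ retains its full complexity:
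\[
T=\{x\in C^*:W\le x^{-1}W\}.
\]
The set $T$ contains $\epsilon$ and is closed under prefixes. For $y\notin T$, the condition $y^{-1}W$ is tame and $y^{-1}W<W$. Hence, minimality and $(*)$ give the following.
\begin{quote}
$(\dagger)$ If an SD $W$-automaton for $L$ has a run on $u$ with colors $y\notin T$, then $u^{-1}L\le y^{-1}W$.
\end{quote}

\emph{Step 1: every word in $T$ has a proper extension in $T$.}
Suppose first that $T=\{\epsilon\}$, and take an SD $W$-automaton for a language $L$. On the first letter $\sigma$, output the color $c$ of some $\sigma$-transition from $q_0$, and continue with the reduction of $\sigma^{-1}L$ to $c^{-1}W$ given by $(\dagger)$. This shows $L\le W$, contrary to the choice of $W$. So $T$ contains a color $c_0$. Now let $x\in T$, and let $c$ be the first color that a reduction of $W$ to $x^{-1}W$ outputs on $c_0$. Then $W\le c_0^{-1}W\le(xc)^{-1}W$, and so $xc\in T$.

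\smallskip
\emph{Step 2: simplifying $W$ on the branches of $T$.}
Let $K$ be the set of infinite words all of whose prefixes are in $T$. It is closed, and by Step~1 every word in $T$ extends to a word in $K$. For $x\in T$, we may replace $W$ by $x^{-1}W$. This replaces $T$ by $x^{-1}T$ and $K$ by $x^{-1}K$, and we replace $G,F,G',F'$ likewise.

The $G_\delta$ sets $G\cap K$ and $G'\cap K$ are disjoint, so by Baire's theorem one of them is not dense in $K$. After a replacement, we may assume that it is empty. Then $W\cap K$ is $F\cap K$ or $K\setminus F'$, and so it is $F_\sigma$ or $G_\delta$. If $W\cap K$ or $K\setminus W$ is not dense in $K$, another replacement makes it empty. We may therefore assume that one of the following holds.
\begin{itemize}
\item[(a)] $W\cap K=\emptyset$ or $K\subseteq W$.
\item[(b)] $W\cap K$ is $G_\delta$, and both $W\cap K$ and $K\setminus W$ are dense in $K$.
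\item[(c)] $W\cap K$ is $F_\sigma$, and both $W\cap K$ and $K\setminus W$ are dense in $K$.
\end{itemize}
Fix an SD $W$-automaton $\A$ whose language $L$ satisfies $L\not\le W$. Let $Z$ be the set of infinite words $w$ such that every run on every prefix of $w$ has its color sequence in $T$. The set $Z$ is closed, and all runs on words in $Z$ have their color sequences in $K$.

\smallskip
\emph{Step 3: $L\cap Z$ is $G_\delta$ in case (b), and is $F_\sigma$ in case (c).}
In case (b), write $W\cap K=\bigcap_kU_k$, with $U_k$ open in $C^\omega$. For a finite run $r$ and an index $k$, consider the following property of a word $w$: if $r$ reads a prefix of $w$, then $r$ extends to a run on a longer prefix of $w$ whose colors $x$ satisfy $xC^\omega\subseteq U_k$. Each of these countably many properties defines an open set. A word in $L\cap Z$ has all of them, since $\A$ is SD. Conversely, if $w$ has all of them, then successive extensions for $k=1,2,\ldots$ yield an accepting run on $w$. So $L\cap Z$ is $G_\delta$.

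In case (c), note that the space of infinite runs is compact, as $\A$ is finitely branching. The runs with colors in $W\cap K$ thus form a countable union of compact sets, and so do the words they read. Intersecting this $F_\sigma$ set of words with $Z$ gives $L\cap Z$.

\smallskip
\emph{Step 4: some deterministic $W$-automaton $\D$ agrees with $L$ on $Z$ and has all its finite outputs in $T$.}
In case (a), let $\D$ output a fixed word in $K$. In the other cases we use a standard argument that goes back to Hurewicz. Let $H=W\cap K$ in case (b), and $H=K\setminus W$ in case (c). Then $H=\bigcap_kH_k$, where each $H_k$ is open and dense in $K$, and $K\setminus H$ is dense in $K$. By Step~3 and (R1), we can emit signals while reading $w$ so that infinitely many signals are emitted iff $w\in L\cap Z$ in case (b), and iff $w\notin L\cap Z$ in case (c).

The automaton $\D$ works in rounds $k=1,2,\ldots$. In round $k$ it picks a word in $K\setminus H$ that extends its output so far, and follows this word until the next signal. Then, ignoring signals, it extends its output within $T$ to a longer word $x$ with $xC^\omega\cap K\subseteq H_k$, and the round ends. If there are infinitely many signals, then all rounds end and the output is in $H$. Otherwise, some round never ends and the output is in $K\setminus H$. In both (b) and (c), we get $L(\D)=L\cap Z$.

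\smallskip
\emph{Step 5: reducing $L$ to $W$.}
Run $\D$ until the first prefix $u$ of the input on which $\A$ has a run with colors $y\notin T$. If there is no such prefix, then the input is in $Z$, where $\D$ is correct. Otherwise, let $x\in T$ be the output of $\D$ on $u$. By $(\dagger)$ and the definition of $T$,
\[
u^{-1}L\ \le\ y^{-1}W\ \le\ W\ \le\ x^{-1}W.
\]
Continue with a reduction of $u^{-1}L$ to $x^{-1}W$. The whole output is then in $W$ iff the input is in $L$. Hence $L\le W$, a contradiction.
\end{proof}

We can now put the three propositions together.

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly $\mathrm D(W)=\mathrm{DBP}(W)\subseteq\mathrm{HD}(W)$ and $\mathrm D(W)\subseteq\mathrm{SD}(W)\subseteq\mathrm N(W)$. An HD strategy is a reduction, so $\mathrm{HD}(W)=\mathrm D(W)$. Languages in $\mathrm D(W)$ are Borel, and languages in $\mathrm N(W)$ are analytic. By (R1) and projection, every analytic language is in $\mathrm N(\Par[1,2])$.

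If $W$ is tame, then Proposition~\ref{tame} gives the remaining equality. If $W$ is not $F_\sigma$, then $\Par[1,2]\le W$ by (R1) and (R2). By Lemma~\ref{product}, $\mathrm N(W)$ then contains all analytic languages, and so differs from $\mathrm D(W)$.

If $W$ is not tame, then (R1) and (R2) give $\overline{\Par[0,2]}\le W$, that is, $\Par[1,3]\le W$. By Proposition~\ref{tosd}, all analytic languages are in $\mathrm{SD}(\Par[1,3])$, and by Lemma~\ref{product} they are in $\mathrm{SD}(W)$.

Finally, let $W$ be $\omega$-regular. Finite $W$-automata recognize $\omega$-regular languages, so by (R4) the deterministic automata obtained above can be taken finite. NBWs recognize all $\omega$-regular languages, and Proposition~\ref{tosd} and Lemma~\ref{product} preserve finiteness. For strictness, fix a DPW$[i,j]$ for $W$. Every finite deterministic $W$-automaton then has an equivalent DPW$[i,j]$, and some $\omega$-regular languages have none~\cite{Wag79}.
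\end{proof}

\begin{remark}
Infinitely many states are needed once $W$ is not $\omega$-regular. Let $W$ be the $G_\delta$ set of binary words that are not ultimately periodic. A single state with an $a$-loop of each color is an SD automaton for $a^\omega$, and no finite deterministic $W$-automaton accepts this word.
\end{remark}

We turn to the syntactic hierarchy, where we ask which properties an SD automaton itself must have. An automaton is \emph{stochastically resolvable} (SR) if some randomized finite-memory strategy generates an accepting run with probability $1$ on every word in its language~\cite{HPT25}. It is \emph{good-for-MDPs} (GFM) if, in every finite Markov decision process, the optimal probability of generating a word in its language equals that of generating a word together with an accepting run built online~\cite{HPSSTW20}. By the next theorem, the known positive results cannot be extended to any further condition.

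\begin{thm}{\bf [Syntactic Hierarchy]}\label{syn}
Let $W$ be $\omega$-regular. All finite SD $W$-automata are HD iff $W$ is closed. They are all SR iff $W$ is both $G_\delta$ and $F_\sigma$. They are all GFM iff $W$ is $G_\delta$.
\end{thm}
\begin{proof}
The product with a finite reduction in Lemma~\ref{product} preserves each of the properties SD, HD, SR, and GFM, as well as its negation.

If $W$ is closed, then every run of an SD automaton on a word in its language is a limit of accepting runs, and so is accepting. If $W$ is both $G_\delta$ and $F_\sigma$, then it is recognized by a deterministic weak automaton~\cite{Wag79}, namely a DBW in which priorities are constant within each strongly connected component. The product with it is an SD weak automaton, and these are SR~\cite{HPT25}. If $W$ is $G_\delta$, then we similarly obtain an SD-NBW, and these are GFM~\cite[Theorem~6.4]{AKL25}.

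For the other directions we apply (R2). If $W$ is not closed, then the reachability condition is reducible to $W$, and some SD reachability automaton is not HD~\cite[Theorem~3.1]{AKL25}. If $W$ is not $G_\delta$, then $\Par[0,1]\le W$. Some SD-NCW is not GFM~\cite[Theorem~6.4]{AKL25}, and some SD-NCW is not SR~\cite{HPT25}. If $W$ is not $F_\sigma$, then $\Par[1,2]\le W$, and some SD-NBW is not SR~\cite{HPT25}.
\end{proof}

\section{The Blow-Up between the Levels}

In this section all automata are finite, and we count their states. Recall that our automata are total and have their priorities on transitions. Table~\ref{summary} lists the bounds. A \emph{bottom SCC} of a finite graph is a strongly connected component that no edge leaves.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
From & To & Worst-case number of states & Theorem\\
\midrule
SD-NBW & DBW, or HD Muller & $2^n-1$ & \ref{exact}\\
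SD-NCW & DCW, or HD Muller & $2^n-1$ & \ref{exact}\\
SD-NPW$[0,2]$ & DPW$[0,2]$, or HD Muller & $3^n-2^n$ & \ref{exact}\\
SD-NPW$[i,j+1]$ & DPW & $\nd(n,i,j)$ & \ref{shift}\\
SD-NPW$[i,j]$ & DPW & $2^{-n}\nd(n,i,j)$ to $\nd(n,i,j)$ & \ref{shift}\\
NBW, or NPW & SD-NPW & $(1+o(1))\,n2^{n-1}$ & \ref{cost}\\
HD-NCW & DCW, or deterministic Muller & $2^n-2$ & \ref{hd}\\
\bottomrule
\end{tabular}
\caption{Translating automata with $n\ge3$ states. Here $j>i$ is odd, and $\nd(n,i,j)$ is the worst-case cost of translating an arbitrary NPW$[i,j]$ to a DPW.}
\label{summary}
\end{table}

\subsection{Determinizing SD automata}

We first treat the tame parity conditions. As in~\cite{AK23}, the hard languages consist of finite blocks separated by a special letter.

\begin{thm}\label{exact}
Let $n\ge3$. Every SD-NBW, SD-NCW, and SD-NPW$[0,2]$ with $n$ states has an equivalent deterministic automaton with the same condition and at most $2^n-1$, $2^n-1$, and $3^n-2^n$ states, respectively. In each case there is such an SD automaton over six letters for which every equivalent HD Muller automaton has at least this many states.
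\end{thm}
\begin{proof}
\emph{Upper bounds.}
The third bound is Proposition~\ref{det}. For an NBW, that construction always has $O=S$ and never uses priority $0$, which gives the first.

For an SD-NCW $\A$, remove the unreachable states and partition the rest into classes according to their languages. The states of the DCW are the nonempty subsets $O$ of classes, starting with $\{q_0\}$. On $\sigma$, it moves to $\delta_0(O,\sigma)$ with priority $0$ if this set is nonempty. Otherwise it has a breakpoint, and moves with priority $1$ to the whole class that contains $\delta(O,\sigma)$. After reading $u$, all states in $O$ recognize $u^{-1}L(\A)$. So if there are finitely many breakpoints, K\"onig's lemma shows that the word is in $L(\A)$. Conversely, an accepting run of $\A$ eventually sees only priority $0$, and if a breakpoint occurs after that, the run enters $O$ and stays there.

\smallskip
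\emph{The hard automata.}
Let $\A_n$ have the states $Q=\{0,\ldots,n-1\}$, with $0$ initial, and the following letters.
\begin{itemize}
\item The letters $a,b,c$ act deterministically, with priority $0$, as three maps that generate all maps from $Q$ to $Q$: a transposition, a cyclic shift, and a map that merges two states.
\item For $p\in\{0,1\}$, the letter $d_p$ has a self-loop of priority $0$ on every state, and a transition of priority $p$ from state $0$ to state $1$.
\item The letter $\#$ leads from every state $q$ to state $0$, with priority $\min\{q,2\}$.
\end{itemize}
The B\"uchi version of $\A_n$ replaces priority $0$ by $1$, and the co-B\"uchi version replaces $2$ by $1$. In each of the three automata all states have the same language, so it is SD. Indeed, all runs meet after the first $\#$. A word without $\#$ is rejected from all states in the B\"uchi version, and accepted from all states in the other two.

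Let $\Pi$ be the set of the $3^n-2^n$ pairs $\pi=\zug{S,O}$ with $\emptyset\ne O\subseteq S\subseteq Q$. For each $\pi$ there is a $\#$-free word $s_\pi$ on which $S$ is the set of states reachable from $0$, and $O$ is the set of states reachable using only priority $0$. To obtain it, apply $d_0$ exactly $|O|-1$ times and $d_1$ exactly $|S\setminus O|$ times. Before each application, permute the states so that $0$ is reachable using only priority $0$ and $1$ is not reachable. End with a suitable permutation.

For $g:Q\to\{0,1,2\}$, let $t_g$ be a word over $\{a,b,c\}$ that acts as $g$, followed by $\#$. The \emph{value} of the block $s_\pi t_g$ is
\[
\mathrm{val}(\pi,g)=
\begin{cases}
2&\text{if }2\in g(S),\\
0&\text{if }2\notin g(S)\text{ and }0\in g(O),\\
1&\text{otherwise.}
\end{cases}
\]
Runs on different blocks are chosen independently. Thus, $\A_n$ accepts an infinite sequence of blocks iff the sequence of their values is in $\Par[0,2]$.

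\smallskip
\emph{The lower bound for $\A_n$.}
Let $\Hh$ be an HD Muller automaton for $L(\A_n)$. By (R4), there are a finite deterministic transition system $\M$ and a map $h$ from its states and transitions to those of $\Hh$, such that the run of $\M$ on a word $w$ is mapped to a run of $\Hh$ on $w$, which is accepting if $w\in L(\A_n)$.

We define a finite graph $\Gamma$. Its vertices are the pairs $\zug{m,\pi}$ such that $\M$ reaches $m$ on some sequence of blocks followed by $s_\pi$. For every $g$ and $\pi'$, there is an edge of value $\mathrm{val}(\pi,g)$ from $\zug{m,\pi}$ to $\zug{m',\pi'}$, where $m'$ is reached from $m$ on $t_gs_{\pi'}$. We call it a $g$-edge. It induces a path of $\Hh$ from $h(m)$ to $h(m')$. Let $\Gamma_p$ be the subgraph of edges of value at most $p$. Taking $g$ to be constantly $0$ shows that every bottom SCC of $\Gamma_0$ or $\Gamma_1$ has a vertex for each $\pi\in\Pi$.

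We claim first that $\Gamma_1$ has a bottom SCC in which $h(m)$ determines $S$. Otherwise, every bottom SCC $B$ has vertices $v_B=\zug{m,\zug{S,O}}$ and $v'_B=\zug{m',\zug{S',O'}}$ with $h(m)=h(m')$ and $S\not\subseteq S'$. Let $g_B$ be $1$ on $S'$ and $2$ elsewhere. Its value is $2$ at $v_B$ and $1$ at $v'_B$. Starting from any vertex, build an infinite path in stages, each as follows:
\begin{enumerate}
\item go along $\Gamma_1$ to a bottom SCC $B$, and traverse all the edges of $B$;
\item go within $B$ to $v_B$;
\item take a $g_B$-edge.
\end{enumerate}
After a prefix that leads to the starting vertex, this gives a word with infinitely many blocks of value $2$. So the induced run of $\Hh$ is accepting. Now modify the second part of every stage so that it goes within $B$ to $v'_B$, and keep the paths of $\Hh$ induced by the other parts. Since $h(m)=h(m')$, we again get a run of $\Hh$. Each stage uses the same set of transitions of $\Hh$ as before, so this run is accepting too. Yet in the word it reads, all blocks after the prefix have value at most $1$, and infinitely many have value $1$. This contradiction proves the claim.

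Fix a bottom SCC $B$ as in the claim, and a bottom SCC $Z$ of $\Gamma_0$ inside $B$. We claim next that in $Z$, the state $h(m)$ determines $O$ as well. Otherwise, $Z$ has vertices $v=\zug{m,\zug{S,O}}$ and $v'=\zug{m',\zug{S,O'}}$ with $h(m)=h(m')$ and with some $q\in O\setminus O'$. Let $g$ be $0$ on $q$ and $1$ elsewhere. Its value is $0$ at $v$ and $1$ at $v'$. Let $R$ be the set of transitions of $\Hh$ induced by the edges of $Z$. Repeating a cycle through all these edges gives a word in $L(\A_n)$, so $R$ is an accepting set. Take a path in $Z$ from $v$ to $v'$ that starts with a $g$-edge and traverses all the edges of $Z$. It induces a reachable cycle of $\Hh$ whose set of transitions is $R$, and so repeating it gives an accepting run. In the word read by this run, the block at each junction of two repetitions has value $1$, and almost all other blocks have value $0$. This is again a contradiction.

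Hence, vertices of $Z$ with different pairs $\pi$ have different states of $\Hh$, and $\Hh$ has at least $3^n-2^n$ states.

\smallskip
\emph{The other two versions.}
In the B\"uchi version, a sequence of blocks is accepted iff infinitely many have value $2$. The proof of the first claim applies unchanged, and gives a different state for every nonempty $S$. In the co-B\"uchi version, use only pairs with $S=Q$ and maps $g$ into $\{0,1\}$. On such blocks it behaves like $\A_n$. The proof of the second claim, for any bottom SCC of $\Gamma_0$, gives a different state for every nonempty $O$.
\end{proof}

\begin{remark}
In~\cite{AKL25}, the B\"uchi condition is a set $\alpha$ of states. In that model, the exact cost of translating SD-NBWs to DBWs is $2^{n-1}$, for $n\ge4$. Indeed, restarting at each visit to $\alpha\ne\emptyset$ uses only the singletons in $\alpha$ and the nonempty subsets of $Q\setminus\alpha$, which number at most $2^{n-1}$. For the lower bound, direct the transitions of priority $2$ in the B\"uchi version of $\A_{n-1}$ to an accepting copy of state $0$. In an equivalent DBW, the $2^{n-1}-1$ states found in $B$ lie on a rejecting cycle, so an additional, accepting, state is needed.
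\end{remark}

We continue to larger indices, where by Theorem~\ref{main} the deterministic automaton may need more priorities. Let $\nd(n,i,j)$ be the least number $k$ such that every $n$-state NPW$[i,j]$, over any alphabet, has an equivalent DPW with at most $k$ states. Define $\sd(n,i,j)$ in the same way for SD automata.

\begin{thm}\label{shift}
For all $n\ge1$ and $i<j$ with $j$ odd,
\[
\sd(n,i,j+1)=\nd(n,i,j)\qquad\text{and}\qquad 2^{-n}\,\nd(n,i,j)\le\sd(n,i,j)\le\nd(n,i,j).
\]
\end{thm}
\begin{proof}
We use full automata~\cite{Yan08}. Let $\F$ be the NPW$[i,j]$ with states $[n]$ and initial state $1$ whose letters are all the sets $a\subseteq[n]\times\{i,\ldots,j\}\times[n]$ in which every state has an outgoing transition. The $a$-transitions are the elements of $a$, and we write $a(S)$ for $\delta(S,a)$. Every $n$-state NPW$[i,j]$ is obtained from $\F$ by a substitution of letters. So a smallest DPW $\D$ for $L(\F)$ has $\nd(n,i,j)$ states.

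Every nonempty $S\subseteq[n]$ is the set of states reached on some word. Different sets have different languages, as witnessed by $a^\omega$ for a letter $a$ with an even self-loop on one state and odd self-loops on the others. Thus, each state $d$ of $\D$ recognizes $L(\F^{S(d)})$ for a unique set $S(d)$, and its $a$-successor has the set $a(S(d))$.

\smallskip
\emph{Proof of $\sd(n,i,j+1)\le\nd(n,i,j)$.}
Let $\A$ be an SD-NPW$[i,j+1]$ with states $[n]$ and initial state $1$. We define a DPW for it on the states of $\D$. Consider a state $d$ and a letter $\sigma$. If a $\sigma$-transition from $S(d)$ has priority $j+1$ and target $q$, restart in a state $d'$ with $S(d')=\{q\}$, using an even priority larger than all priorities of $\D$. Otherwise, follow $\D$ on a letter that agrees with $\sigma$ on the transitions from $S(d)$. As in Proposition~\ref{det}, infinitely many restarts yield an accepting run of $\A$. If there are finitely many, then $\D$ decides whether $\A$ accepts the remaining suffix from the last target, or from state $1$ if there is none. This is the correct answer, since $\A$ is SD.

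\smallskip
\emph{Proof of $\sd(n,i,j+1)\ge\nd(n,i,j)$.}
Let $\A$ have the states $[n]$ and the letters $\zug{S,a}$, for nonempty $S\subseteq[n]$ and letters $a$ of $\F$. On $\zug{S,a}$, a state in $S$ has its $a$-transitions, and also transitions of priority $j$ to all of $a(S)$. A state outside $S$ has transitions of priority $j+1$ to all of $a(S)$. All states have the same successors, and hence the same language. So $\A$ is SD, and $u^{-1}L(\A)=L(\A)$ for all $u$.

Call a word $\zug{S_0,a_1}\zug{S_1,a_2}\cdots$ \emph{consistent} if $S_k=a_k(S_{k-1})$ for all $k$. As in Proposition~\ref{tosd}, a consistent word is in $L(\A)$ iff $a_1a_2\cdots\in L(\F^{S_0})$.

Let $\E$ be a DPW for $L(\A)$ with all states reachable. Form a deterministic automaton on the pairs $\zug{e,S}$, which on $a$ moves $e$ as $\E$ does on $\zug{S,a}$, with the same priority, and moves $S$ to $a(S)$. From $\zug{e,S}$ it recognizes $L(\F^S)$. A bottom SCC $B$ contains a pair with $S=\{1\}$, so $B$ is a DPW for $L(\F)$. It remains to show that in $B$, the state $e$ determines $S$.

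Assume that $\zug{e,S}$ and $\zug{e,S'}$ are in $B$, with $S\not\subseteq S'$. Take a path from $\zug{e,S'}$ to $\zug{e,S}$ through all transitions of $B$, and let $u$ be the word that $\E$ reads along it. On $u^\omega$, a run of $\A$ can be in $S\setminus S'$ after every copy of $u$ and then see priority $j+1$. So $\E$ accepts $u^\omega$ from $e$, and the largest priority in $B$ is even. On the other hand, a cycle through all transitions of $B$ reads a letter $a$ all of whose priorities are $j$. Its repetition is therefore rejected, a contradiction.

\smallskip
\emph{The bounds on $\sd(n,i,j)$.}
The upper bound is trivial. For the lower bound, let $\A'$ have, on $\zug{S,a}$, the $a$-transitions from $S$ and transitions of priority $j$ between all pairs of states. It is an SD-NPW$[i,j]$ that agrees with $\A$ on consistent words. So the product of a DPW for $L(\A')$ with the subset construction, as above, recognizes $L(\F)$.
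\end{proof}

Together with the known bounds for nondeterministic automata~\cite{Saf88,Pit07,Lod99}, Theorem~\ref{shift} gives $\sd(n,i,j)=2^{\Theta(n\log n)}$ for every fixed index that contains $[1,3]$. So the threshold of Theorem~\ref{main} is also the point at which the cost of determinization ceases to be $2^{O(n)}$.

\subsection{Making an automaton SD}

Above the threshold, it is much cheaper to reach the SD level than the deterministic one. We now show that Proposition~\ref{tosd} is asymptotically optimal.

\begin{thm}\label{cost}
Every NPW with $n$ states has an equivalent SD-NPW with at most $n2^{n-1}$ states. For some NBW with $n$ states, every equivalent SD-NPW has more than $(n-4)2^{n-1}$ states.
\end{thm}
\begin{proof}
The upper bound is Proposition~\ref{tosd}. Let $\F$ be the full automaton of index $[1,2]$, defined as in the proof of Theorem~\ref{shift}, and let $\B$ be an equivalent SD-NPW. Each reachable state of $\B$ recognizes $L(\F^S)$ for a unique nonempty $S$, which we call its \emph{type}.

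Fix $S$ with $|S|\ge3$, and distinct $r,z\in S$. For $q\in S\setminus\{r,z\}$, let the letter $a_q$ have a self-loop of priority $2$ on $q$, transitions of priority $1$ from $r$ to all of $S$, and a transition of priority $1$ from every other state to $z$. Then $a_q(S)=S$ and $a_q^\omega\in L(\F^S)$. Hence, $\B$ has a cycle of states of type $S$ that reads a power $a_q^{k_q}$ and whose largest priority is even.

If the cycles of $q\ne q'$ shared a state, then $(a_q^{k_q}a_{q'}^{k_{q'}})^\omega$ would be in $L(\F^S)$. But on this word, a run of $\F$ that sees priority $2$ moves to $z$ at the next change of letter, and stays there. So there are at least $|S|-2$ states of type $S$. Summing over all nonempty $S$ gives at least $n2^{n-1}-2(2^n-1)$ states.
\end{proof}

\subsection{Determinizing HD co-B\"uchi automata}

Finally, we show that for co-B\"uchi automata, starting at the HD level rather than the SD level saves a single state in the worst case. The hard languages are a variant of those of Kuperberg and Skrzypczak~\cite{KS15}, to which we apply a different counting argument.

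\begin{thm}\label{hd}
Let $n\ge2$. Every HD-NCW with $n$ states has an equivalent DCW with at most $2^n-2$ states. For some HD-NCW with $n$ states and three letters, every equivalent deterministic Muller automaton has at least $2^n-2$ states.
\end{thm}
\begin{proof}
By~\cite{KS15,AK22}, we can assume, without adding states, that the HD-NCW is SD and has at most one transition of priority $0$ for each state and letter. Apply the co-B\"uchi construction of Theorem~\ref{exact}. It has at most $2^n-2$ states, unless there is a single class $Q$ of $n$ states. In that case, let a breakpoint on $\sigma$ lead to $\delta_0(Q,\sigma)$, or to a singleton if this set is empty. The correctness proof is unchanged. At a breakpoint some state has no $\sigma$-transition of priority $0$, so $\delta_0(Q,\sigma)\ne Q$. Between breakpoints the sets do not grow. Hence the set $Q$ is unreachable.

For the lower bound, let the letters $a$ and $b$ be permutations that generate all permutations of $[n]$, and let $z$ be the identity on $\{2,\ldots,n\}$, undefined on $1$. The NCW has the states $[n]$. On a letter $\sigma$, it has a transition of priority $0$ from $q$ to $\sigma(q)$, when defined, and transitions of priority $1$ between all pairs of states. Place a token on every state. The letters $a$ and $b$ move the tokens, and $z$ replaces the token on $1$ by a new one. The language $L_n$ of the NCW consists of the words on which some token survives forever. Order the tokens by age, breaking the initial ties arbitrarily. An HD strategy follows a token until it is removed, and then moves to the oldest token.

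Let $\D$ be a deterministic Muller automaton for $L_n$ whose states $M$ are all reachable. Each of them recognizes $L_n$. Consider the graph on $M\times[n]$ with a $\sigma$-edge from $\zug{m,q}$ to $\zug{m\sigma,\sigma(q)}$ whenever $\sigma(q)$ is defined, where $m\sigma$ is the $\sigma$-successor of $m$. Give its SCCs distinct natural numbers that do not increase along edges, and let the \emph{rank} $r(m,q)$ be the number of the SCC of $\zug{m,q}$. Let $r_1(m)\le\cdots\le r_n(m)$ be the ranks $r(m,q)$ in sorted order.

Call a state \emph{stable} if it lies in a bottom SCC $B$ of the restriction of $\D$ to $\{a,b\}$. The sum $\sum_qr(m,q)$ cannot increase along the transitions of $B$, so it is constant on $B$. Hence $r(m\sigma,\sigma(q))=r(m,q)$ for $m\in B$ and $\sigma\in\{a,b\}$. In particular, the set $I_B=\{k\in[n-1]:r_k(m)<r_{k+1}(m)\}$ does not depend on the choice of $m\in B$.

Each $m\in B$ determines a chain of sets $\{q:r(m,q)\le r_k(m)\}$, with one set of each size $k\in I_B$. Since $a$ and $b$ generate all permutations, every chain with these sizes occurs. Adding a size from $[n-1]$ at least doubles the number of chains. So $|B|\ge2^{|I_B|-1}\binom nk$ for every $k\in I_B$, and therefore $|B|\ge\sum_{k\in I_B}\binom nk$. As $\sum_{k=1}^{n-1}\binom nk=2^n-2$, it suffices to prove that each $k\in[n-1]$ belongs to some $I_B$.

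Assume instead that $r_k(m)=r_{k+1}(m)$ for all stable $m$. Starting in a stable state, read a word in phases. Each phase moves the oldest token to $1$, reads $z$, and then reads a word over $\{a,b\}$ that leads to a stable state. When a phase starts in $m$, at least $k+1$ tokens have rank at most $r_k(m)$, and at least $k$ of them survive the phase. So the value of $r_k$ between phases does not increase, and is eventually a constant $c$. In each later phase, fewer than $k$ tokens end with a rank below $c$. Hence one of the $k$ survivors has rank $c$ throughout the phase.

Let $Z$ be the SCC numbered $c$, and let $R$ be the projection of its edges to transitions of $\D$. We have shown that the late phases use only transitions in $R$. The set $R$ is strongly connected. It is accepting, since a token survives the repetition of a cycle through all the edges of $Z$. Yet $n$ consecutive late phases remove all the tokens present at their start. Complete their path to a cycle whose set of transitions is exactly $R$. Its repetition is accepted by $\D$, and no token survives it, a contradiction.
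\end{proof}

\begin{thebibliography}{HPSSTW20}
\small
\bibitem[AK22]{AK22} B.~Abu Radi and O.~Kupferman. Minimization and canonization of GFG transition-based automata. \emph{Logical Methods in Computer Science}, 18(3), 2022.
\bibitem[AK23]{AK23} B.~Abu Radi and O.~Kupferman. On semantically-deterministic automata. In \emph{Proc.\ ICALP}, 2023. arXiv:2305.15489.
\bibitem[AKL25]{AKL25} B.~Abu Radi, O.~Kupferman, and O.~Leshkowitz. A hierarchy of nondeterminism. \emph{Logical Methods in Computer Science}, 21(4), article 13, 2025. arXiv:2209.09866.
\bibitem[BKKS13]{BKKS13} U.~Boker, D.~Kuperberg, O.~Kupferman, and M.~Skrzypczak. Nondeterminism in the presence of a diverse or unknown future. In \emph{Proc.\ ICALP}, 2013.
\bibitem[BL69]{BL69} J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Transactions of the AMS}, 138:295--311, 1969.
\bibitem[HIK26]{HIK26} E.~Hazard, O.~Idir, and D.~Kuperberg. Explorable parity automata. \emph{Logical Methods in Computer Science}, 22(4), article 17, 2026. arXiv:2410.23187.
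\bibitem[HP06]{HP06} T.~A. Henzinger and N.~Piterman. Solving games without determinization. In \emph{Proc.\ CSL}, 2006.
\bibitem[HPSSTW20]{HPSSTW20} E.~M. Hahn, M.~Perez, S.~Schewe, F.~Somenzi, A.~Trivedi, and D.~Wojtczak. Good-for-MDPs automata for probabilistic analysis and reinforcement learning. In \emph{Proc.\ TACAS}, 2020.
\bibitem[HPT25]{HPT25} T.~A. Henzinger, K.~Prakash, and K.~S. Thejaswini. Resolving nondeterminism with randomness. arXiv:2502.12872, 2025.
\bibitem[Kec95]{Kec95} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem[KS15]{KS15} D.~Kuperberg and M.~Skrzypczak. On determinisation of good-for-games automata. In \emph{Proc.\ ICALP}, 2015.
\bibitem[Lan69]{Lan69} L.~H. Landweber. Decision problems for $\omega$-automata. \emph{Mathematical Systems Theory}, 3:376--384, 1969.
\bibitem[L\"od99]{Lod99} C.~L\"oding. Optimal bounds for transformations of $\omega$-automata. In \emph{Proc.\ FSTTCS}, 1999.
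\bibitem[Mar75]{Mar75} D.~A. Martin. Borel determinacy. \emph{Annals of Mathematics}, 102:363--371, 1975.
\bibitem[MH84]{MH84} S.~Miyano and T.~Hayashi. Alternating finite automata on $\omega$-words. \emph{Theoretical Computer Science}, 32:321--330, 1984.
\bibitem[Pit07]{Pit07} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Logical Methods in Computer Science}, 3(3), 2007.
\bibitem[Saf88]{Saf88} S.~Safra. On the complexity of $\omega$-automata. In \emph{Proc.\ FOCS}, 1988.
\bibitem[Van78]{Van78} R.~Van Wesep. Wadge degrees and descriptive set theory. In \emph{Cabal Seminar 76--77}, Lecture Notes in Mathematics 689. Springer, 1978.
\bibitem[Wad83]{Wad83} W.~W. Wadge. \emph{Reducibility and Determinateness on the Baire Space}. PhD thesis, University of California, Berkeley, 1983.
\bibitem[Wag79]{Wag79} K.~Wagner. On $\omega$-regular sets. \emph{Information and Control}, 43:123--177, 1979.
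\bibitem[Yan08]{Yan08} Q.~Yan. Lower bounds for complementation of $\omega$-automata via the full automata technique. \emph{Logical Methods in Computer Science}, 4(1), 2008.
\end{thebibliography}

\end{document}
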